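\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Hto}{\widecheck{\mathit{HM}}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\SW}{\mathfrak F}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\title[Monopoles on exact symplectic ends]{Monopoles on exact symplectic ends and contact deformations of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a monopole Floer class to every exact symplectic end of bounded geometry, with no growth condition on the primitive, and prove that it is locally constant under convergence on compact sets. It follows that an end with concave contact boundary gives the contact class of its boundary, whatever its topology and geometry at infinity. As an application, we prove that Zhang's invariants of smooth foliations without holonomy-invariant transverse measure are the contact classes of the Eliashberg-Thurston linear deformations. This settles a question left open in \cite{Zha}.
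\end{abstract}
\maketitle

\section{Introduction}

\subsection{Symplectic ends}
Let $Y$ be a closed, connected, oriented 3-manifold.

\begin{defn}\label{def_end}
An \emph{exact end} over $Y$ is a connected, noncompact, oriented 4-manifold $M$ with $\partial M=-Y$, together with a metric $g$ and a 1-form $\theta$, such that:
\begin{enumerate}
\item the form $\omega=d\theta$ is self-dual of norm $\sqrt2$;
\item $M$ is a complete metric space, and its injectivity radius has a positive lower bound at the points whose distance from $\partial M$ is at least $1$;
\item $\nabla^k\Rm$ and $\nabla^k\omega$ are bounded for each $k\ge0$.
\end{enumerate}
A family of exact ends has \emph{uniformly bounded geometry} if the same bounds in (2) and (3) hold for all its members.
\end{defn}

Two kinds of exact ends have been used to define Floer classes. The first is the cone over a positive contact form $\eta$, namely $[1,\infty)\times Y$ with $\theta=\frac12t^2\eta$ and a compatible metric $dt^2+t^2g_Y$. The analysis of Kronheimer and Mrowka \cite{KM97} on cones leads to the contact class
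\[
c(Y,\ker\eta)\in\Hto_\bullet(-Y)/\{\pm1\}
\]
of \cite[Section 6.3]{KMOS}. The second kind consists of the ESBG ends of Zhang \cite{Zha}, on which $\theta$ and all its derivatives are bounded. These satisfy a linear isoperimetric inequality, so they are never quasi-isometric to cones. We compare the two kinds by a notion of convergence which ignores infinity.

\begin{defn}\label{def_conv}
A sequence of exact ends $(M_n,\theta_n,g_n)$ over $Y$ \emph{converges} to $(M,\theta,g)$ if it has uniformly bounded geometry and the following holds. There are compact neighborhoods $U_n$ of $\partial M$ exhausting $M$, and embeddings $\iota_n:U_n\to M_n$ equal to the identity on $Y$, such that $\iota_n^*(\theta_n,g_n)\to(\theta,g)$ in $C^\infty$ on compact sets.
\end{defn}

The manifolds $M_n$ need not be homeomorphic to $M$. Our main analytic result is the following.

\begin{thm}\label{thm_cont}
Counting finite energy monopoles assigns to every exact end $M$ over $Y$ a class $c(M)\in\Hto_\bullet(-Y)/\{\pm1\}$ with the following properties.
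\begin{enumerate}
\item For a cone, $c(M)$ is the contact class. For an ESBG structure on $[1,\infty)\times Y$, it is the class of \cite[Section 5]{Zha}.
\item If $M_n$ converges to $M$, then $c(M_n)=c(M)$ for all large $n$.
\end{enumerate}
\end{thm}

Dilating an end behind a conical neck then computes its class.

\begin{thm}\label{thm_contact}
Let $(M,\theta,g)$ be an exact end over $Y$ such that $\theta|_Y$ is a positive contact form. Then $c(M)=c(Y,\ker\theta|_Y)$.
\end{thm}

The dilation is an idea of Mrowka and Rollin \cite{MR}, who used it to prove excision for asymptotically flat ends. Echeverria \cite{Ech} carried their argument over to Floer homology. Rollin \cite{Rol} related the invariants of \cite{KM97} to monopoles on asymptotically complex hyperbolic manifolds. In Theorem \ref{thm_contact} there is no model at infinity. Our proof of compactness follows \cite{Zha} in passing to a pointed limit far out on the end. The additional points are that no bound on $\theta$ is needed, and that the estimates are uniform along a convergent sequence of ends.

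\subsection{Taut foliations}
Let $\F=\ker\lambda$ be a smooth oriented foliation of $Y$ with no holonomy-invariant transverse measure. By Sullivan's theorem \cite{Sul}, there is a 1-form $\hat\theta$ with $\lambda\wedge d\hat\theta>0$. Zhang showed that both ends of $(\mathbb R\times Y,\hat\theta+t\lambda)$ are ESBG for a suitable metric. The end $t\ge1$ and the end $t\le-1$ define, respectively, his invariants
\[
c_-(\F)\in\Hto_\bullet(-Y)/\{\pm1\},\qquad c_+(\F)\in\Hto_\bullet(Y)/\{\pm1\}.
\]

Contact geometry gives a second pair of classes. A \emph{positive linear deformation} of $\F$ is a smooth family of 1-forms $\lambda_s$ with
\[
\lambda_0=\lambda,\qquad \frac{d}{ds}\Big|_{s=0}\lambda_s\wedge d\lambda_s>0.
\]
Negative linear deformations are defined by the opposite inequality. Both exist by \cite[Theorem 2.1.2]{ET}. For small $s>0$ they give a positive contact structure $\xi_+$ and a negative contact structure $\xi_-$, unique up to isotopy. We orient both plane fields like $T\F$, and regard $\xi_-$ as a positive contact structure on $-Y$.

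The relation between the two pairs of classes was left open in \cite[Section 1.2]{Zha}. We prove that they coincide.

\begin{thm}\label{thm_fol}
For every smooth oriented foliation $\F$ of $Y$ without holonomy-invariant transverse measure,
\[
c_-(\F)=c(Y,\xi_+),\qquad c_+(\F)=c(-Y,\xi_-).
\]
Moreover, $c_-(\F)=c(Y,\ker\eta)$ for every positive contact form $\eta$ whose Reeb field is positively transverse to $\F$.
\end{thm}

Such forms $\eta$ exist by a theorem of Zung \cite{Zun}. We do not assume that $\ker\eta$ is close to $T\F$.

These results do not settle the existence problem for taut foliations. In particular, we prove no converse to the nonvanishing theorem of \cite{KMOS}; see \cite{Mas} for that problem. Theorem \ref{thm_fol} shows that any obstruction to existence or to deformation drawn from $c_\pm(\F)$ is already carried by the contact classes.

\section{The Seiberg-Witten equations}
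This section fixes notation and records the linear theory.

\subsection{Perturbed equations}
Fix a metric on $Y$ and admissible, strongly tame perturbations $\mathfrak q$, as in \cite[Sections 2.3 and 5]{Zha}. Before blowing up, there are finitely many critical points modulo gauge. Given an exact end $M$, let
\[
X=\big((-\infty,0]\times Y\big)\cup Z\cup M,\qquad Z=[0,1]\times Y .
\]
The canonical spin$^c$ structure of $\omega$ extends over $X$. On $M$ it has a canonical connection $A_0$ and a unit spinor $\Phi_0$ with $D_{A_0}\Phi_0=0$.

We allow this spin$^c$ structure to be twisted by any Hermitian line bundle $L$. On $M$, a configuration $\gamma=(A,\phi)$ then consists of a connection $a$ on $L$ and a spinor $\phi=\sqrt r(\alpha+\beta)$, where $\alpha\in\Gamma(L)$, $\beta\in\Gamma(\Lambda^{0,2}\otimes L)$, and $r$ is a large constant. Write $F^\omega=\frac12\langle\omega,F\rangle$. The equations on $M$ are
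\begin{equation}\label{SW}
\bar\partial_a\alpha+\bar\partial_a^*\beta=0,\qquad
iF_a^\omega=\frac r8(1-|\alpha|^2+|\beta|^2),\qquad
F_a^{0,2}=\frac r4\bar\alpha\beta .
\end{equation}
On the cylinder they are the gradient flow equations perturbed by $\mathfrak q$. On $Z$ both perturbations are cut off and a compactly supported self-dual form $\tau$ is added, as in \cite[Section 2.4]{Zha}. We call the metric, the cut-off functions and $\tau$ the \emph{data on $Z$}.

Replacing $(\theta,g)$ by $(r\theta,rg)$ reduces \eqref{SW} to the case $r=1$. Through Section \ref{subsec_cont}, everything on $M$ is measured after this rescaling, and $d$ denotes the distance from $\partial M$. Let $\epsilon>0$ be a small universal constant, which will be decreased finitely many times. If $r\ge r_0$, where $r_0$ depends only on the bounds in Definition \ref{def_end}, then
\begin{equation}\label{flat}
\begin{gathered}
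|\nabla^k\Rm|\le\epsilon^2,\quad |\nabla^{k+1}\omega|\le\epsilon\quad\text{on $M$ for }0\le k\le10,\\
\inj\ge1/\epsilon\quad\text{on }\{d\ge\sqrt r\}.
\end{gathered}
\end{equation}
We always assume $r\ge r_0$. Put $M'=\{d\ge\sqrt r+2\}$ and
\[
N=([-2,0]\times Y)\cup Z\cup\{d\le\sqrt r+4\}.
\]
The letter $z$ denotes universal constants, independent of $\epsilon$. The letter $K$ denotes constants that depend only on the data on the cylinder and near $N$. They are uniform when those data vary in a compact set.

Let $A_1$ be the unitary connection on $\Lambda^{0,2}$ whose $(1,0)$-part is $\partial$, and use it to define $\nabla_a\beta$. Set
\[
E=(1-|\phi|^2)^2+|\beta|^2+|\nabla_a\alpha|^2+|\nabla_a\beta|^2+|F_a|^2,
\qquad E^+=E-|F_a^-|^2 .
\]
A \emph{monopole on $X$} is a solution which has $\int_ME<\infty$ and converges to a critical point on the cylinder.

Write $\gamma_0=(A_0,\Phi_0)$. Wherever $\alpha\ne0$, the section $\alpha/|\alpha|$ trivializes $L$. We call this the \emph{real gauge}, and in it we write
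\[
\gamma=\gamma_0+u,\qquad u=(a,\alpha-1,\beta).
\]
In this gauge $|\nabla_a\alpha|^2=|d\alpha|^2+\alpha^2|a|^2$. Hence
\begin{equation}\label{uE}
|u|^2\le zE^+\qquad\text{wherever }|u|\le\tfrac12 .
\end{equation}

\subsection{An energy identity}
Let $\SW(\gamma)=(\SW_1,\SW_2,\SW_3)$ consist of the differences of the two sides of the three equations \eqref{SW}. Put $|\SW|^2=\frac12|\SW_1|^2+2|\SW_2|^2+2|\SW_3|^2$.

\begin{lem}\label{lem_id}
For every configuration on $M$, there are a gauge invariant function $e$ and a gauge invariant vector field $B$ such that
\begin{equation}\label{id}
e=|\SW|^2+\tfrac14\langle iF_a,\omega\rangle+\dv B,
\end{equation}
and such that $z^{-1}E^+\le e\le zE^+$ and $|B|\le z|\phi|(E^+)^{1/2}$.
\end{lem}

\begin{proof}
This is the computation in \cite[Equation (18)]{KM97} and \cite[Lemma 4.1]{Zha}, with the divergence terms retained. It gives
\begin{multline*}
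e=|F_a^+|^2+\tfrac14|\nabla_a\alpha|^2+\tfrac14|\nabla_a\beta|^2+\tfrac1{32}(1-|\phi|^2)^2+\tfrac18|\beta|^2\\
+\tfrac12 iF_{A_1}^\omega|\beta|^2-\operatorname{Re}\langle N_J\partial_a\alpha,\beta\rangle,
\end{multline*}
where $N_J$ is the Nijenhuis tensor. By \eqref{flat}, the last two terms are at most $z\epsilon E^+$ in absolute value. Each integration by parts contributes to $B$ a product of a component of $\phi$ with one of $\nabla_a\alpha$, $\nabla_a\beta$, $\beta$.
\end{proof}

\subsection{The deformation operator}
Let $\mathbf d_\gamma$ be the linearized gauge action. Let $\D_\gamma$ be the direct sum of the linearized equations and $\mathbf d_\gamma^*$, and write $\D_0=\D_{\gamma_0}$. The following lemma is a version of \cite[Lemma 3.11]{KM97}.

\begin{lem}\label{lem_vac}
If $v$ has compact support in $M'$, then $\|v\|_{L^2_1}\le z\|\D_0v\|_{L^2}$. The same holds for $\D_0^*$.
\end{lem}

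\begin{proof}
On flat $\mathbb C^2$, the operator $\D_0$ is elliptic with constant coefficients. Suppose $\D_0v=0$ and $v$ is periodic for some lattice. Integrating \eqref{id} over the quotient torus gives $\int E^+(\gamma_0+sv)=O(s^4)$. Thus $\beta$, $|\alpha|^2$ and $\nabla_a\alpha$ do not change to first order along $v$, so $v$ is tangent to the gauge orbit. Since $\mathbf d_{\gamma_0}^*v=0$, we get $v=0$.

The total symbol is therefore invertible at every real frequency. The Fourier transform proves both inequalities on $\mathbb C^2$.

On $M'$, choose functions $\chi_i$ supported in balls of radius $\epsilon^{-1/2}$, with $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\le z\epsilon$. On each ball, the coefficients of $\D_0$ differ from the flat ones by $O(\epsilon^{1/2})$. Apply the flat inequalities to $\chi_iv$, sum over $i$, and absorb the errors.
\end{proof}

We use the Sobolev spaces $L^2_4\to L^2_3$ on $Z\cup M$, and the blown-up theory of \cite[Sections 14 and 24]{KM07} on the cylinder. Suppose $\gamma$ is asymptotic to a blown-up critical point $\fa$. Suppose also that, outside a compact subset of $M$, the derivatives $\nabla^ju$ for $j\le4$ are integrable and tend to zero. Lemma \ref{lem_vac} then shows that $\D_\gamma$ is Fredholm. Define
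\[
\T(\gamma)=\int_{X-M}F_{A^t}\wedge F_{A^t}+\int_M\big(F_{A^t}\wedge F_{A^t}-F_{A_0^t}\wedge F_{A_0^t}\big).
\]
Cutting off $u$ far out changes neither $\T$ nor the index. Excision and the Atiyah-Patodi-Singer theorem therefore give
\begin{equation}\label{index}
\ind\D_\gamma=i(X)+j(\fa)-\frac{\T(\gamma)}{16\pi^2}.
\end{equation}
Here $i(X)$ is independent of $L$, $\gamma$ and $\fa$, and $j(\fa)$ depends only on the data on the cylinder. Along each tower of boundary-stable critical points of $-Y$, the number $j$ decreases in steps of $2$. Hence $j$ is bounded above on the generators of $\check C_*(-Y)$.

\section{Exponential decay}\label{sec_decay}
This section proves that a solution approaches $\gamma_0$ at a universal rate away from the set where its energy concentrates. Estimates of this kind go back to Taubes \cite{Tau} and to \cite{KM97}. All statements also hold on a complete almost K\"ahler manifold without boundary which satisfies \eqref{flat} everywhere, with $M'=M$.

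\subsection{Small energy estimate}

\begin{lem}\label{lem_small}
Every solution of \eqref{SW} satisfies $|\phi|\le z$ on $M'$. There is a universal $\delta>0$ such that, if $x\in M'$ and $\int_{B_x(2)}E<\delta$, then $\alpha\neq0$ and $|u|\le\frac12$ on $B_x(1)$, and
\[
\|u\|^2_{C^4(B_x(1))}\le z\int_{B_x(2)}E .
\]
\end{lem}

\begin{proof}
The Weitzenb\"ock formula gives $\frac12d^*d|\phi|^2+\frac14|\phi|^2(|\phi|^2-2)\le0$. Comparison with a barrier which is infinite on $\partial B_x(2)$ bounds $|\phi|$ on $B_x(3/2)$; see \cite[Lemma 3.23]{KM97}.

Let $m^2=\int_{B_x(2)}E$. In Coulomb gauge on $B_x(3/2)$ we have $\|a\|_{L^2_1}\le zm$, and hence $\|d\alpha\|_{L^2}\le zm$. By the Poincar\'e inequality, $\alpha$ is within $zm$ of a unit constant in $L^2$. We may take this constant to be $1$. The equations read
\[
(d^*+d^+)a=O(|\phi-\Phi_0|),\qquad D_{A_0}(\phi-\Phi_0)=-a\cdot\phi ,
\]
with polynomial right-hand sides. Since $\phi$ is bounded, elliptic bootstrapping gives $\|(a,\phi-\Phi_0)\|_{C^5(B_x(1))}\le zm$ for small $m$. Passing to the real gauge costs one derivative.
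\end{proof}

Call $x\in M'$ \emph{good} if $\int_{B_x(2)}E<\delta$, and \emph{bad} otherwise.

\subsection{Decay away from the bad points}

\begin{lem}\label{lem_ball}
There is a universal $\kappa>0$ with the following property. If $x$ and all points of the open ball $B_x(R)$ are good, then $|\nabla^ju(x)|\le ze^{-\kappa R}$ for $j\le4$.
\end{lem}

\begin{proof}
We may assume $R\ge3$. Let $I(s)=\int_{B_x(s)}E$. For $s\le R-1$, choose a cut-off function $\chi$ which equals $1$ on $B_x(s)$, is supported in $B_x(s+1)$, and has $|d\chi|\le2$.

Write $\SW(\gamma_0+v)=Pv+Q(v)$, where $P$ is a first order linear operator and $Q$ is pointwise quadratic. Since $\SW(\gamma_0+u)=0$,
\[
\SW(\gamma_0+\chi u)=[P,\chi]u+(\chi^2-\chi)Q(u).
\]
This is supported in the annulus between the two balls and is bounded by $z|u|$.

Integrate \eqref{id} for $\gamma_0+\chi u$. Its last two terms integrate to zero, and $\|d^+(\chi a)\|_{L^2}=\|d^-(\chi a)\|_{L^2}$. Using \eqref{uE}, we obtain
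\[
I(s)\le 2\int E^+(\gamma_0+\chi u)\le z\big(I(s+1)-I(s)\big).
\]
Thus $I(s)\le e^{-3\kappa}I(s+1)$ for a universal $\kappa>0$.

Require $\epsilon\le\kappa/10$. Volume comparison then bounds the volume of a ball of radius $R$ by
\begin{equation}\label{vol}
zR^4e^{3\epsilon R}\le ze^{\kappa R/2}.
\end{equation}
Since $E\le z$ at good points, iteration gives $I(2)\le ze^{-2\kappa R}$. Now apply Lemma \ref{lem_small}.
\end{proof}

\begin{prop}\label{prop_decay}
Suppose a solution on $M$ has $\int_ME<\infty$. Let $S$ be the union of the bad points and the closure of $M-M'$, and let $\rho$ be the distance from $S$.
\begin{enumerate}
\item $S$ is compact. On $M-S$, the functions $|\nabla^ju|$ for $j\le4$ are integrable and are bounded by $ze^{-\kappa\rho}$.
\item $\int_M|F_a|\le z\int_ME+K$.
\item If a 1-form $\Theta$ vanishes near $\partial M$ and $d\Theta$ is bounded, then $\int_MF_a\wedge d\Theta=0$.
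\end{enumerate}
\end{prop}

\begin{proof}
Take a maximal $1$-separated subset $\{p_i\}$ of $S\cap M'$. At most $K$ of its points lie on $\partial M'$. The others are bad, and the balls $B_{p_i}(2)$ have bounded overlap. So the number of points is at most $\ell=z\int_ME+K$, and $S$ is compact. The pointwise bound is Lemma \ref{lem_ball}.

A point $x\notin S$ is joined to some $p_i$ by a minimizing path of length at most $\rho(x)+1$. This path is too short to reach $\partial M$, so it is a geodesic. By \eqref{vol}, the set $\{\rho\le R\}\cap M'$ has volume at most $z\ell e^{\kappa R/2}$. Hence $\int_{M'}e^{-\kappa\rho}\le z\ell$, which completes (1). Together with the inequality $|F_a|\le1+E$ on $S$, it also proves (2).

For (3), choose a function $\zeta$ which vanishes near $S$ and equals $1$ outside a compact set. Let $a'$ be the connection form in the real gauge. The closed form $F_a-d(\zeta a')$ has compact support, so its product with $d\Theta$ integrates to zero. The form $\zeta a'\wedge d\Theta$ and its differential are both integrable, by (1). Since $M$ is complete, $\int_Md(\zeta a')\wedge d\Theta=0$ as well.
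\end{proof}

Part (3) places no condition on the size of $\Theta$. This is why the primitive may have arbitrary growth.

\section{Uniform exponential decay}
This section shows that the bad points stay within a bounded distance of $\partial M$, uniformly along a convergent sequence of ends.

\subsection{Uniform energy bound}
For a monopole and $t\le0$, let $\Delta(t)\ge0$ be the drop of the perturbed Chern-Simons-Dirac functional over $(-\infty,t]$.

\begin{prop}\label{prop_energy}
Let $\Lambda\ge0$, and allow $K$ to depend on $\Lambda$. Every monopole with $\T\le\Lambda$ satisfies
\[
\int_ME+\int_{([-1/2,0]\times Y)\cup Z}|F_{A^t}|^2+\Delta(-\tfrac14)\le K,\qquad \T\ge-K .
\]
\end{prop}

\begin{proof}
Write $\mathcal E=\int_ME$, $\mathcal E^+=\int_ME^+$ and $F=F_{A^t}$.

\smallskip\noindent\textbf{Step 1: Local bounds.}
Lemma \ref{lem_small} bounds $\phi$ on $M'$. The proof of \cite[Proposition 3.1]{Zha} bounds $|\phi|$ at any point where it exceeds half its supremum. That proof takes place on one ball, and uses only the geometry of the ball and the pointwise bounds on the perturbation. Hence $|\phi|\le K$ on $X$.

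It follows that $F^+$ and $D_A\phi$ are bounded by $K$ near $N$. The Weitzenb\"ock formula with a cut-off function then gives $\int_N|\nabla_A\phi|^2\le K$.

\smallskip\noindent\textbf{Step 2: The symplectic end.}
Choose a cut-off function $\chi$ on $M$ which vanishes near $\partial M$ and equals $1$ on $M'$. Proposition \ref{prop_decay}(3), with $\Theta=\chi\theta$, gives
\[
\Big|\int_M\chi F_a\wedge\omega\Big|=\Big|\int_MF_a\wedge d\chi\wedge\theta\Big|\le K\mathcal E^{1/2}.
\]
Multiply \eqref{id} by $\chi$ and integrate. There is no contribution from infinity, because $B$ is integrable. With Step 1 we get
\begin{equation}\label{plus}
\mathcal E^+\le K(1+\mathcal E^{1/2}).
\end{equation}

The integrand of $\T$ on $M$ is $4F_a\wedge F_a+4F_{A_0^t}\wedge F_a$. Since $F_a$ is imaginary,
\[
\int_MF_a\wedge F_a=\int_M\big(|F_a^-|^2-|F_a^+|^2\big)\ge\mathcal E-2\mathcal E^+ .
\]
Also $|F_{A_0^t}|\le z\epsilon$. By Proposition \ref{prop_decay}(2), a universal choice of $\epsilon$ ensures that $4\int_M|F_{A_0^t}||F_a|\le\mathcal E+K$. Combining these estimates with \eqref{plus}, we obtain
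\begin{equation}\label{Mpart}
\int_M\big(F\wedge F-F_{A_0^t}\wedge F_{A_0^t}\big)\ge\mathcal E-K .
\end{equation}

\smallskip\noindent\textbf{Step 3: The cylinder.}
For $t\in[-1,0]$, define
\[
G(t)=\mathcal E+\int_{([t,0]\times Y)\cup Z}\big(|F|^2+|\nabla_A\phi|^2\big).
\]
Step 1 and \eqref{Mpart} give
\[
\T\ge G(t)-K+\int_{(-\infty,t]\times Y}F\wedge F .
\]

Let $(b,\psi)$ be the restriction of the monopole to $\{t\}\times Y$, and let $f$ be the function whose gradient is $\mathfrak q$. By the definition of the Chern-Simons-Dirac functional, the last integral differs by at most $K$ from
\[
8\Delta(t)+4\langle D_b\psi,\psi\rangle_{L^2(Y)}+8f(b,\psi).
\]
The function $f$ is gauge invariant, and its gradient is bounded in $L^2$ when the spinor is bounded. Hodge theory on $Y$ therefore gives $|f(b,\psi)|\le K(1+\|F_{b^t}\|_{L^2})$. Both $\|F_{b^t}\|_{L^2}$ and $\|D_b\psi\|_{L^2}$ are at most $K\sqrt{-G'(t)}$. We conclude that
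\begin{equation}\label{ode}
G(t)+8\Delta(t)\le\T+K_1+K_1\sqrt{-G'(t)},
\end{equation}
where $K_1$ is a constant of the same kind as $K$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
Suppose $G(-\frac12)\ge2(\Lambda+K_1)$. As $G$ is non-increasing, \eqref{ode} gives $G\le2K_1\sqrt{-G'}$ on $[-1,-\frac12]$. That is, $(1/G)'\ge1/(4K_1^2)$ there. Integration gives $G(-\frac12)\le8K_1^2$.

So $G(-\frac12)\le K$ in all cases. Some $t\in[-\frac14,0]$ then has $-G'(t)\le K$. At this $t$, the inequality \eqref{ode} bounds $\Delta(t)$ from above and $\T$ from below.
\end{proof}

\subsection{Compactness}

\begin{thm}\label{thm_compact}
Let $M_n$ converge to $M$. Form $X_n$ and $X$ with constants $r_n\to r$, large enough for \eqref{flat} to hold on every end, and with convergent data on $Z$. Let $\gamma_n$ be monopoles on $X_n$, asymptotic to a fixed $\fa$, with $\T(\gamma_n)$ bounded above. Then there is $C$, independent of $n$, such that the real gauge is defined on $\{d\ge C\}$ and
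\begin{equation}\label{unif}
|\nabla^ju_n|\le Ce^{-\kappa d}\qquad\text{on }\{d\ge C\},\quad j\le4 .
\end{equation}
Up to gauge, a subsequence converges to a monopole on $X$ together with a possibly empty broken trajectory on the cylinder.
\end{thm}

\begin{proof}
The energies are bounded by Proposition \ref{prop_energy}. By Lemma \ref{lem_ball}, to prove \eqref{unif} it suffices to rule out bad points $x_n$ with $d(x_n)\to\infty$.

Suppose such points exist. A subsequence of the pointed manifolds $(M_n,x_n)$ converges to a complete almost K\"ahler manifold $(\tilde M,\tilde\omega)$ without boundary which satisfies \eqref{flat}. Every period of $\tilde\omega$ is a limit of periods of exact forms, so $\tilde\omega$ is exact.

The spinors are bounded, and the curvatures are locally bounded in $L^2$. So a further subsequence of solutions converges on compact sets, up to gauge \cite[Proposition 2.9]{Zha}. The limit has finite energy, and has energy at least $\delta$ on the ball of radius $2$ about the base point.

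Proposition \ref{prop_decay}(3) gives $\int_{\tilde M}F_a\wedge\tilde\omega=0$. Integrating \eqref{id}, we find that $E^+\equiv0$. Then $\alpha$ is a parallel unit section, so $F_a=0$ and $E\equiv0$. This is a contradiction, and \eqref{unif} follows.

Proposition \ref{prop_energy} also bounds the energy on $Z$ and on the cylinder. By \eqref{unif}, a limit on compact sets has finite energy and a nonzero spinor. By unique continuation, its spinor is nonzero on each slice of the cylinder. The last assertion now follows from the compactness theory of \cite[Sections 16 and 24.6]{KM07}.
\end{proof}

By \eqref{vol} and \eqref{unif}, the $L^1_1$ and $L^2_4$ norms of $u_n$ on $\{d\ge R\}$ tend to zero as $R\to\infty$, uniformly in $n$. In particular, no part of $\T$ is lost along the symplectic end.

\section{Floer classes from exact ends}
This section defines $c(M)$ and proves Theorems \ref{thm_cont} and \ref{thm_contact}.

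\subsection{The definition of $c(M)$}\label{subsec_def}
Every monopole on $X$ is irreducible. Hence its limit $\fa$ is a generator of $\check C_*(-Y)$, and all moduli spaces are regular for a residual set of $\tau$. Let $\mathcal M_0(X,\fa)$ be the set of isomorphism classes of monopoles of index zero which are asymptotic to $\fa$, taken over all $L$.

By \eqref{index}, a lower bound on the index gives an upper bound on $\T$. Proposition \ref{prop_energy} then bounds $\T$ from below, so $\mathcal M_0(X,\fa)$ is nonempty for only finitely many $\fa$. Theorem \ref{thm_compact} gives compactness up to breaking. It does so also in compact families in which $r$, the data on $Z$, and $(\theta,g)$ on a compact set are varied.

Orientations are defined as in \cite[Appendix]{KM97} and \cite[Sections 20 and 25.2]{KM07}. One orients the determinant line at one configuration. The orientation is transported to the others by homotopy, by concatenation on the cylinder, and by excision over a compact set. There are two resulting systems, which differ by an overall sign.

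With this compactness, the arguments of \cite[Section 6.3]{KMOS} and \cite[Section 5]{Zha} apply without change. The chain
\[
\sum_{\fa}\#\mathcal M_0(X,\fa)\cdot\fa\ \in\ \check C_*(-Y)
\]
is a cycle. Up to sign, its homology class $c(M)$ is independent of $r\ge r_0$ and of the data on $Z$, and is unchanged by compactly supported deformations of $(\theta,g)$.

By Proposition \ref{prop_decay}, $\alpha$ trivializes $L$ near infinity and $u$ lies in $L^2_4$ there. If $M=[1,\infty)\times Y$, this trivialization extends over $X$, so only the canonical spin$^c$ structure occurs. Our count is then that of \cite{Zha} for an ESBG end. For a cone it is that of \cite{KMOS}, after a constant rescaling of the metric. This proves Theorem \ref{thm_cont}(1).

\subsection{Continuity}\label{subsec_cont}

\begin{proof}[Proof of Theorem \ref{thm_cont}(2)]
It suffices to show that every subsequence has a further subsequence on which $c(M_n)=c(M)$.

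\smallskip\noindent\textbf{Step 1: Reduction to ends which agree on large sets.}
Choose $R_n\to\infty$ and $k_n\to\infty$ so slowly that $\iota_n^*(\theta_n,g_n)-(\theta,g)$ tends to zero in $C^{k_n}(\{d\le R_n+1\})$. Using a cut-off function, interpolate linearly from $(\theta_n,g_n)$ to a pair which equals $(\theta,g)$ on $\{d\le R_n\}$. Restore the compatibility of the metric by polar decomposition. For large $n$, this is a compactly supported deformation through exact ends, and it preserves uniformly bounded geometry.

Fix one $r$ which is large enough for all the ends. After passing to a subsequence, we may assume that $X_n$ and $X$ coincide outside the sets $\{d>6n\}$. Choose one $\tau$ which is generic for $X$ and for every $X_n$.

Let $\gamma$ be a configuration on $X$ which satisfies the decay estimate \eqref{unif}. Define $\gamma^{(n)}$ on $X_n$ by cutting off $u$ on $\{n\le d\le n+1\}$, and extending by $\gamma_0$ on the trivial bundle.

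\smallskip\noindent\textbf{Step 2: Linear gluing.}
Add to the domain of $\D_\gamma$ a finite dimensional space, mapped to sections that vanish far out on $M$, so that the extended operator $\hat\D$ is onto. Let $\hat\D_n$ be the same extension of $\D_{\gamma^{(n)}}$. We claim that for large $n$:
\begin{enumerate}
\item $\hat\D_n$ has a right inverse which is bounded independently of $n$;
\item cutting off and projecting gives an isomorphism $\ker\hat\D\to\ker\hat\D_n$.
\end{enumerate}

Let $P_1$ be a right inverse of $\hat\D$. On $O_n=\{d>n+1\}\subset M_n$, Lemma \ref{lem_vac} and the Lax-Milgram theorem solve $\D_0\D_0^*w=h$ with Dirichlet boundary condition. Put $P_2h=\D_0^*w$. By interior elliptic estimates, $P_2$ is bounded from $L^2_3(O_n)$ to $L^2_4(\{d\ge2n\})$, independently of $n$.

Choose cut-off functions $\chi_1,\chi_2$ whose derivatives of orders $1$ to $4$ are $O(1/n)$, such that
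\begin{align*}
\chi_1&=1\text{ off }\{d>4n\}, & \chi_1&=0\text{ on }\{d\ge5n\},\\
\chi_2&=0\text{ off }\{d>2n\}, & \chi_2&=1\text{ on }\{d\ge3n\}.
\end{align*}
Split an element of the target of $\hat\D_n$ as $h_1+h_2$, using a partition of unity whose transition lies in $\{3n\le d\le4n\}$. Then
\[
\big\|\hat\D_n(\chi_1P_1h_1+\chi_2P_2h_2)-(h_1+h_2)\big\|=o(1)\,\|h_1+h_2\| .
\]
Indeed, the commutators with $\chi_1$ and $\chi_2$ are $O(1/n)$, and the coefficients of $\hat\D_n-\hat\D$ tend to zero on the support of $\chi_1$. A Neumann series proves (1).

By (1), an element of $\ker\hat\D$, multiplied by $\chi_1$, can be corrected to an element of $\ker\hat\D_n$ with relative error $o(1)$. Conversely, let $v\in\ker\hat\D_n$. Lemma \ref{lem_vac} gives $\|(1-\chi_1)v\|=O(1/n)\|v\|$, and $\chi_1v$ lies within $o(1)\|v\|$ of $\ker\hat\D$. This proves (2).

In particular the indices agree. Applying this to one configuration and using \eqref{index}, we get $i(X_n)=i(X)$ for large $n$. The construction also identifies the orientations of the two determinant lines, uniformly over compact families of configurations.

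\smallskip\noindent\textbf{Step 3: Gluing monopoles.}
Let $\gamma\in\mathcal M_0(X,\fa)$. The moduli space is the fiber product, over the configuration space of $Y$, of the moduli space on $Z\cup M$ and the Hilbert manifold of half-trajectories asymptotic to $\fa$ \cite[Section 24]{KM07}. Near $\gamma$ it is therefore the zero set of a smooth map
\[
\mathcal G(\nu,v)=\big(\SW(\gamma+v),\ \mathbf d_\gamma^*v,\ \mathbf b(\nu,v)\big).
\]
Here $\nu$ is a coordinate on that Hilbert manifold, and $\SW$ includes the perturbations on $Z$. The 1-form part of $v\in L^2_4(Z\cup M)$ has zero normal component on the boundary. The term $\mathbf b$ is the difference of the two restrictions to $Y$, taken in a chart. The derivative of $\mathcal G$ at $0$ is invertible.

Define $\mathcal G_n$ on $X_n$ by the same formula, with $\gamma^{(n)}$ in place of $\gamma$. The decay of $u$ gives $\mathcal G_n(0)\to0$. By Step 2, the derivative of $\mathcal G_n$ at $0$ has a uniformly bounded inverse. The second derivatives are uniformly bounded near $0$. This is because the equations are quadratic on $M_n$, the Sobolev constants are uniform, and the remaining terms do not depend on $n$.

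By the inverse function theorem, for large $n$ the map $\mathcal G_n$ has exactly one zero in a ball of fixed radius, and this zero tends to $0$. Since $X$ has finitely many monopoles of index zero, we obtain injections
\begin{equation}\label{glue}
\mathcal M_0(X,\fa)\longrightarrow\mathcal M_0(X_n,\fa)
\end{equation}
for all $\fa$, once $n$ is large.

\smallskip\noindent\textbf{Step 4: Surjectivity.}
Suppose that, along a subsequence, there are $\gamma_n\in\mathcal M_0(X_n,\fa_n)$ outside the images of \eqref{glue}. Since $i(X_n)=i(X)$, the formula \eqref{index} and Proposition \ref{prop_energy} bound $\T(\gamma_n)$ from both sides. So we may assume $\fa_n=\fa$.

Theorem \ref{thm_compact} gives a broken limit on $X$. No part of $\T$ is lost, so the limit has total index zero. Its component on $X$ has nonnegative index, by regularity. A nonempty broken trajectory between generators of $\check C_*(-Y)$ has positive total index. Hence the limit is an unbroken monopole $\gamma\in\mathcal M_0(X,\fa)$, and the half-trajectories converge in their Hilbert manifold.

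Convergence on compact sets and \eqref{unif} show that, in a suitable gauge,
\[
\|\gamma_n-\gamma^{(n)}\|_{L^2_4(Z\cup M_n)}\to0 .
\]
The operator $\mathbf d^*\mathbf d=d^*d+|\phi|^2$ at $\gamma^{(n)}$, with Neumann boundary condition, has a uniformly bounded inverse, because $|\phi|\ge\frac12$ outside a fixed compact set. A small further gauge transformation therefore makes $\gamma_n$ a zero of $\mathcal G_n$ which tends to $0$. This contradicts the uniqueness in Step 3.

\smallskip\noindent\textbf{Step 5: Signs.}
Choose the orientation on $X_n$ to agree with that on $X$ at one configuration, using Step 2. The orientations at the finitely many index zero monopoles on $X$ are obtained from this one by finitely many homotopies, concatenations and excisions. The identification in Step 2 is continuous along the homotopies. It commutes with the other two operations, since they are performed away from $\{d\ge n\}$. Thus the bijections \eqref{glue} preserve signs for large $n$, and the two cycles are equal.
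\end{proof}

Call a family $M_s$ over an interval \emph{continuous} if $M_{s_n}$ converges to $M_s$ whenever $s_n\to s$. By Theorem \ref{thm_cont}, the class $c(M_s)$ is constant along such a family.

\subsection{Ends with contact boundary}

\begin{proof}[Proof of Theorem \ref{thm_contact}]
Let $\eta=2\theta|_Y$. Since $\eta\wedge d\eta>0$, the Liouville field of $\theta$ points into $M$ along $Y$. Its flow gives a collar $[1,1+\sigma]\times Y$ on which $\theta=\frac12t^2\eta$. After a compactly supported change of the compatible metric, we may assume that $g$ is the cone metric on this collar.

For $1\le T<\infty$, attach $(M,T^2\theta,T^2g)$ to the part $[1,T]\times Y$ of the cone, and call the result $M_T$. The structures match, because the dilated collar is the part $[T,(1+\sigma)T]\times Y$ of the cone. Let $M_\infty$ be the whole cone.

Dilation by a factor $T\ge1$ only improves the bounds in Definition \ref{def_end}, so this family has uniformly bounded geometry. It is continuous at finite $T$. It is also continuous at $T=\infty$, since $M_T$ contains $[1,T]\times Y$. Therefore
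\[
c(M)=c(M_1)=c(M_\infty)=c(Y,\ker\eta).\qedhere
\]
\end{proof}

\section{Monopole Floer invariants of foliations}
This section joins the end of a foliation to an end with contact boundary by a continuous family, and proves Theorem \ref{thm_fol}.

\subsection{Symplectizations of linear deformations}
Let $\lambda$ and $\hat\theta$ be as in the introduction, and put $\hat\omega=d\hat\theta$. Choose a metric on $Y$ with $|\lambda|=1$ and $*\lambda=\hat\omega$. Locally $\hat\omega=e^1\wedge e^2$, where $e^1,e^2,\lambda$ is an orthonormal coframe.

Let $\lambda_s$ be a positive linear deformation. For $s$ in a short interval $[0,s_0]$ we have $\lambda_s\wedge\hat\omega>0$, and we can write
\[
d\lambda_s=sk_s\,\hat\omega+\mu_s\wedge\lambda_s .
\]
Here $k_s$ is smooth and positive on $[0,s_0]\times Y$, and $\mu_s$ is a smooth combination of $e^1$ and $e^2$. On $[1,\infty)\times Y$, put
\[
\theta_s=\hat\theta+t\lambda_s,\qquad w=\sqrt{1+stk_s},\qquad p=\sqrt{1+t^2},
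\]
and
\[
f^1=we^1,\qquad f^2=we^2,\qquad f^3=p\lambda_s,\qquad f^4=p^{-1}(dt+t\mu_s).
\]
Then $d\theta_s=f^1\wedge f^2+f^4\wedge f^3$. The metric $g_s=\sum f^i\otimes f^i$ is globally defined and compatible with $d\theta_s$. Denote the resulting manifold by $M_s$. For $s=0$ this is the structure of \cite[Section 6.1]{Zha}, so
\begin{equation}\label{M0}
c(M_0)=c_-(\F).
\end{equation}

\begin{lem}\label{lem_family}
The manifolds $M_s$, $0\le s\le s_0$, form a continuous family of exact ends.
\end{lem}

\begin{proof}
The data depend smoothly on $s$ on compact sets, so it remains to check that the geometry is uniformly bounded. We extend the computation of \cite[Lemma 6.1]{Zha} to $s>0$.

Work over a closed coordinate ball $U\subset Y$. Let $\mathcal A$ be the algebra of functions which can be written as smooth functions of
\[
(s,y,t^{-1},w^{-1})\in[0,s_0]\times U\times[0,1]^2 .
\]
Its elements are bounded, and it contains $p^{-1}$, $p/t$ and $t/p$. Let $\mathcal A^1$ be the $\mathcal A$-span of the $f^i$. It contains $e^1,e^2,\lambda_s$, and hence every 1-form on $U$ which depends smoothly on $s$. It also contains
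\[
\frac{dt}t=\frac pt f^4-\mu_s,\qquad
\frac{dw}w=\frac{1-w^{-2}}2\Big(\frac{dt}t+\frac{dk_s}{k_s}\Big).
\]
Thus $d\mathcal A\subset\mathcal A^1$. Moreover $d\log t$ is bounded, so $g_s$ is complete.

Next,
\begin{align*}
df^i&=\frac{dw}w\wedge f^i+w\,de^i\qquad(i=1,2),\\
df^3&=\Big(\frac{t^2}{p^2}\frac{dt}t+\mu_s\Big)\wedge f^3+\frac pt(1-w^{-2})f^1\wedge f^2,\\
df^4&=\frac pt\,d\Big(\frac tp\Big)\wedge f^4+\frac tp\,d\mu_s .
\end{align*}
In the coframe $e^1,e^2,\lambda_s$, each term of $de^i$ has a factor $e^1$ or $e^2$, which absorbs $w$. So all structure functions of the coframe $f^i$ lie in $\mathcal A$. The same is then true of the connection coefficients, and of the components of $\nabla^k\Rm$ and $\nabla^kd\theta_s$. Finitely many balls $U$ cover $Y$, so these tensors are uniformly bounded.

Given the curvature bound, a uniform lower bound on the volumes of small balls implies one on the injectivity radius \cite[Theorem 4.7]{CGT}. Fix a point $(t_0,y)$ and put $w_0^2=1+st_0$. On $[t_0,2t_0]\times Y$, the metric $g_s$ is uniformly equivalent to
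\[
w_0^2\big((e^1)^2+(e^2)^2\big)+t_0^2\lambda_s^2+t_0^{-2}dt^2 .
\]
Take coordinates $(x,x_3)\in\mathbb R^2\times\mathbb R$ centered at $y$, in which $\partial/\partial x_3$ spans $\ker\hat\omega$. Lift the segment from $0$ to $x$ to the path tangent to $\ker\lambda_s$ which starts at $(0,x_3)$, and let $\Psi(x,x_3)$ be its endpoint. By compactness of $[0,s_0]\times Y$, the map $\Psi$ is a diffeomorphism on a ball of uniform size, with Jacobian uniformly bounded away from zero.

For small $b>0$, consider the set
\[
[t_0,(1+b)t_0]\times\Psi\big(\{|x|\le b/w_0,\ |x_3|\le b/t_0\}\big).
\]
It lies within distance $Cb$ of $(t_0,y)$, and its volume is at least
\[
C^{-1}w_0^2\cdot bt_0\cdot\frac{b^2}{w_0^2}\cdot\frac b{t_0}=C^{-1}b^4,
\]
with $C$ independent of $s$, $t_0$ and $y$. This is the required bound.
\end{proof}

For $s>0$ the function $w$ is unbounded, so $g_s$ is not uniformly equivalent to $g_0$. The family is continuous at $s=0$ only on compact sets.

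\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem \ref{thm_fol}]
By \eqref{M0}, Lemma \ref{lem_family} and Theorem \ref{thm_cont}, we have $c_-(\F)=c(M_{s_0})$. The submanifolds $[t_1,\infty)\times Y$ of $M_{s_0}$, for $t_1\ge1$, also form a continuous family, so they all have this class. The primitive restricts on the boundary to
\[
t_1\big(\lambda_{s_0}+t_1^{-1}\hat\theta\big).
\]
For large $t_1$ this is a positive contact form, and by Gray's theorem its kernel is isotopic to $\ker\lambda_{s_0}=\xi_+$. Theorem \ref{thm_contact} gives $c_-(\F)=c(Y,\xi_+)$. Note that the argument applies to every choice of $\hat\theta$.

The map $t\mapsto-t$ identifies the end $t\le-1$ for $(Y,\lambda,\hat\theta)$ with the end $t\ge1$ for $(-Y,-\lambda,\hat\theta)$, metric included. The orientation of the leaves is unchanged. Applying the first identity on $-Y$ gives $c_+(\F)=c(-Y,\xi_-)$.

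Finally, let $\eta$ be a positive contact form whose Reeb field $V$ has $\lambda(V)>0$. Then $\lambda\wedge d\eta=\lambda(V)\,\eta\wedge d\eta>0$, so we may take $\hat\theta=\eta$. The formulas for $\theta_0$ and $g_0$ make sense for all $t$, and the ends $[t_1,\infty)\times Y$ for $0\le t_1\le1$ form a continuous family. At $t_1=1$ the class is $c_-(\F)$. At $t_1=0$ the primitive restricts to $\eta$, so the class is $c(Y,\ker\eta)$ by Theorem \ref{thm_contact}.
\end{proof}

\section{Applications}
In \cite{Zha}, the classes $c_\pm$ are shown to be invariant under deformations through foliations without invariant transverse measure. On atoroidal manifolds this restriction on the deformation can be removed.

\begin{cor}
Let $Y$ be atoroidal, and let $\F_0,\F_1$ be smooth oriented foliations without holonomy-invariant transverse measure. If they are homotopic through smooth taut foliations, then $c_\pm(\F_0)=c_\pm(\F_1)$.
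\end{cor}

\begin{proof}
Vogel proved that on an atoroidal manifold, all positive contact structures sufficiently $C^0$-close to a smooth taut foliation are isotopic. He also proved that their isotopy class is constant along a path of taut foliations \cite[Theorem 9.3]{Vog}. Apply this to $Y$ and to $-Y$, and use Theorem \ref{thm_fol}.
\end{proof}

Theorem \ref{thm_cont} also applies to ESBG ends with no contact hypersurface in sight. The class of such an end can always be computed on an asymptotically flat end, of the type considered in \cite[Section 3]{KM97}.

\begin{prop}
Let $(M,\theta,g)$ be an exact end on which every $\nabla^k\theta$ is bounded. Then $M$ carries another structure of an exact end with the same class, and a proper function $\sigma\ge1$, such that away from the boundary
\[
\inj\ge C^{-1}\sigma,\qquad|\nabla^k\Rm|\le C_k\sigma^{-k-2},\qquad|\nabla^k\omega|\le C_k\sigma^{-k},
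\]
and such that $e^{-b\sigma}$ is integrable for every $b>0$.
\end{prop}

\begin{proof}
Smoothing the distance from $\partial M$ gives a function $h\ge0$ which differs from that distance by a bounded amount and has bounded derivatives of all positive orders. Put $\theta_s=e^{sh}\theta$. For $s$ in a short interval $[0,s_0]$, the form
\[
e^{-sh}d\theta_s=\omega+s\,dh\wedge\theta
\]
is uniformly nondegenerate and has bounded derivatives. Let $g_s'$ be the metric compatible with it which is obtained from $g$ by polar decomposition, and put $g_s=e^{sh}g_s'$.

On the unit $g$-ball about a point $x$, the pair $e^{-sh(x)}(d\theta_s,g_s)$ has geometry bounded independently of $x$ and $s$. Hence $(M,\theta_s,g_s)$ is a continuous family of exact ends, and its class is constant. The same observation gives the stated bounds for $s=s_0$, with $\sigma=e^{s_0h/2}$. Integrability follows because $g$ has at most exponential volume growth.
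\end{proof}

\end{document}
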